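\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NX}{\widetilde{X}}
\newcommand{\dx}{\partial_{x}}
\newcommand{\dy}{\partial_{y}}
\newcommand{\If}{\mathbb{I}_{A_2}(fA_2)}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Idealizers at Cuspidal Plane Curves]{A Short Proof that Idealizers at
Cuspidal Plane Curves are Noetherian}
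\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_2$ be the second Weyl algebra in characteristic zero, and let
$f\in\kk[x,y]$ be the equation of an irreducible curve with injective
normalisation. Reynolds proved that the idealizer of $fA_2$ in $A_2$ is
noetherian on both sides. We give a short, self-contained proof. Elementary
commutative algebra shows that $1\in f^nA_2+A_2f$ for every $n$, and a direct
computation with this relation shows that every right ideal of the idealizer is
finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $\kk$ of characteristic zero, and all
curves are affine and irreducible. Our subject is the idealizer
$$\If=\{\theta\in A_2\mid \theta f\in fA_2\},$$
where $A_2=\kk[x,y][\dx,\dy]$ is the second Weyl algebra and $f\in\kk[x,y]$.

In the first Weyl algebra, the idealizer of any nonzero right ideal is noetherian
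on both sides, by work of Robson \cite[Theorem 7.4]{Robson}. This fails in $A_2$:
Resco \cite[Theorem 2]{Resco} showed that the idealizer of $xA_2+yA_2$ is
noetherian only on the right. For curves, McCaffrey \cite{McCaffrey} proved that
$\If$ is right noetherian when $f$ defines a nonsingular curve. Reynolds then
allowed cusps, and obtained both chain conditions.

\begin{theorem}\label{main}\emph{\cite[Theorem 1.6]{Reynolds}}
Suppose that $f\in\kk[x,y]$ defines a curve $X$ whose normalisation map
$\phi:\NX\to X$ is injective. Then the ring $\If$ is both left and right
noetherian.
\end{theorem}

The proof in \cite{Reynolds} uses a criterion of Rogalski
\cite[Proposition 2.1]{Rogalski} and Krull dimension to reduce to simple
$A_2$-modules. Those supported at a point are handled by growth estimates, and
the others by McCaffrey's results and Bernstein's preservation of holonomicity.
Both cases depend on the structure theory of Smith and Stafford \cite{SS} for the
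ring $\DD(X)$ of differential operators on $X$.

The proof given here uses none of these results and has no division into cases.
It rests on the identity
\begin{equation}\label{key}
A_2=f^nA_2+A_2f\qquad\text{for all }n\geq1.
\end{equation}
Proposition \ref{criterion} deduces the noetherian property from \eqref{key} by a
computation of a few lines. Proposition \ref{identity} deduces \eqref{key} from
the fact that the ideal of the diagonal in $\NX\times\NX$ is invertible. Only
textbook facts are assumed.

The identity itself is not new. Over $\mathbb{C}$, Yang
\cite[Corollary 1.3]{Yang} obtained the case $n=1$, which implies the others, for
all cuspidal hypersurfaces. That argument goes through the Morita and Kashiwara
equivalences of Ben-Zvi and Nevins \cite{BZN}, which for curves go back to
\cite{SS} and to van Doorn and van den Essen \cite{DE}; it is noted in
\cite[Section 3]{Yang} that a purely algebraic proof had not been found. Our proof
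avoids these equivalences. It does borrow an idea from \cite[Section 2]{BZN},
which is to regard differential operators as local cohomology along the diagonal
(see also \cite{Jeffries}) and to transfer vanishing from the normalisation to the
singular variety. We carry this out with explicit elements, so no cohomology is
needed. On the ring-theoretic side, comparing a right ideal $L$ of the idealizer
with $LA_2$ and $LfA_2$ is a standard device, as in \cite{Robson,Rogalski}. What
we add is the observation that \eqref{key} turns this comparison into an explicit
formula, together with the elementary proof of \eqref{key}.

\section{Preliminaries}
This section records what we need about $A_2$ and about commutative rings.

\subsection{The Second Weyl Algebra}
The ring $A_2$ is a noetherian domain, spanned as a left $\kk[x,y]$-module by the
monomials $\dx^i\dy^j$ \cite[Section 1.3]{MR}. It has an anti-automorphism $\tau$
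which fixes $\kk[x,y]$ pointwise and changes the signs of $\dx$ and $\dy$.

\begin{lemma}\label{ore}
If $f\in\kk[x,y]$ and $a\in A_2$, then $af^n\in fA_2$ for all large $n$.
\end{lemma}
\begin{proof}
The map $\delta(\theta)=\theta f-f\theta$ lowers the order of a differential
operator, so $\delta^n(a)=0$ for large $n$. On the other hand,
$\delta^n(a)\equiv af^n$ modulo $fA_2$.
\end{proof}

\subsection{Finite Extensions of Commutative Rings}
Besides the Nullstellensatz and lying over, we use two standard facts.
\begin{enumerate}
\item[(a)] The normalisation $\NX$ of a curve $X$ is a nonsingular curve, and
$\OO(\NX)$ is a finitely generated $\OO(X)$-module.
\item[(b)] The ideal of a closed curve in a nonsingular affine surface is locally
principal, and hence invertible \cite[Section II.6]{Hartshorne}.
\end{enumerate}
The next lemma is a well-known consequence of a theorem of Gruson (see
\cite[Chapter 4]{Vasconcelos}). We prove it directly. The module $M$ need not be
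finitely generated.

\begin{lemma}\label{descent}
Let $\pi:T\to C$ be a homomorphism of commutative noetherian rings making $C$ a
finitely generated $T$-module, and let $M$ be a $T$-module with $C\otimes_TM=0$.
Then $\fa M=M$ for every ideal $\fa$ of $T$ such that
$\ker\pi\subseteq\sqrt{\fa}$.
\end{lemma}
\begin{proof}
Otherwise, choose an ideal $\fp\supseteq\fa$ maximal subject to $\fp M\neq M$. If
ideals $\fb$ and $\fc$ strictly contain $\fp$, then $\fb\fc M=M$, and so
$\fb\fc\not\subseteq\fp$. Thus $\fp$ is prime, and it therefore contains
$\ker\pi$. By lying over, $C$ has a prime $\fq$ such that $T/\fp\subseteq C/\fq$
is a finite extension of domains.

Restrict a linear projection $\Frac(C/\fq)\to\Frac(T/\fp)$ to $C/\fq$ and clear
denominators. This gives a nonzero $T$-linear map $\lambda:C\to T/\fp$, whose
image is $\fb/\fp$ for some ideal $\fb\supsetneq\fp$. The image of
$\lambda\otimes1:C\otimes_TM\to M/\fp M$ is then
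$\fb M/\fp M=M/\fp M\neq0$, contradicting $C\otimes_TM=0$.
\end{proof}

\section{\texorpdfstring{$\If$}{The idealizer} is Noetherian on Both Sides}
We first dispose of the left-hand side, then reduce the right-hand side to
\eqref{key}, and finally prove \eqref{key}.

\begin{notation}\label{NOT}
Fix $f$, $X$ and $\phi$ as in Theorem \ref{main}, and put
$$T=\kk[x,y]\otimes_\kk\kk[x,y]=\OO(\mathbb{A}^2\times\mathbb{A}^2),
\qquad C=\OO(\NX\times\NX).$$
The map $\phi\times\phi$ induces a homomorphism $\pi:T\to C$. Its kernel is the
ideal of $X\times X$, and by (a) it makes $C$ a finitely generated $T$-module. We
regard $A_2$ as a $T$-module by the rule $(p\otimes q)\cdot\theta=p\theta q$.
\end{notation}

The two sides are related by conjugation by $f$, as in
\cite[Proposition 3.2]{Reynolds}.

\begin{lemma}\label{opposite}
The ring $\If$ is isomorphic to its opposite ring.
\end{lemma}
\begin{proof}
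As $A_2$ is a domain, the equation $\theta f=f\theta'$ defines a ring isomorphism
$\theta\mapsto\theta'$ from $\If$ onto $\{\theta'\in A_2\mid f\theta'\in A_2f\}$.
The anti-automorphism $\tau$ fixes $f$, so it carries the latter ring onto $\If$.
\end{proof}

\subsection{Reduction to an Identity}
This step works in any right noetherian ring.

\begin{proposition}\label{criterion}
Let $A$ be a right noetherian ring, and let $f\in A$ satisfy:
\begin{enumerate}
\item[(1)] for each $a\in A$, we have $af^n\in fA$ for all large $n$;
\item[(2)] $1\in f^nA+Af$ for all $n\geq1$.
\end{enumerate}
Then $R=\mathbb{I}_A(fA)=\{a\in A\mid af\in fA\}$ is right noetherian.
\end{proposition}
\begin{proof}
Let $L$ be a right ideal of $R$. Since $A$ is right noetherian, there are
$l_1,\dots,l_r\in L$ such that
$$LA=\sum_i l_iA\qquad\text{and}\qquad LfA=\sum_i l_ifA.$$
We show that the $l_i$ generate $L$. Given $z\in L$, write $z=\sum l_ia_i$ and
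$zf=\sum l_ifb_i$ with $a_i,b_i\in A$. By (1), choose $n\geq 1$ with
$a_if^n\in fA$ for every $i$. By (2), write $1=f^nc+df$ with $c,d\in A$. Then
$$a_i(1-fd)f=a_if(1-df)=a_if^{n+1}c\in fA,$$
so $a_i(1-fd)\in R$. Since also $fA\subseteq R$, we conclude that
\[
z=z(1-fd)+zfd=\sum_i l_i\bigl(a_i(1-fd)+fb_id\bigr)\in\sum_i l_iR.\qedhere
\]
\end{proof}

\subsection{Proof of the Identity}
Here we use the injectivity of $\phi$.

\begin{proposition}\label{identity}
With Notation \ref{NOT}, we have $A_2=f^nA_2+A_2f$ for all $n\geq1$.
\end{proposition}
\begin{proof}
The ideal $\fa=(f^n\otimes1,\,1\otimes f)$ of $T$ has zero set $X\times X$, so
$\sqrt{\fa}=\ker\pi$. Moreover, $\fa\cdot A_2=f^nA_2+A_2f$. By Lemma
\ref{descent}, it is therefore enough to show that $C\otimes_TA_2=0$.

Let $u=1\otimes x-x\otimes1$ and $v=1\otimes y-y\otimes1$. These act on $A_2$ by
$\theta\mapsto\theta x-x\theta$ and $\theta\mapsto\theta y-y\theta$, so
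$$u\cdot\dx^i\dy^j=i\,\dx^{i-1}\dy^j,\qquad
v\cdot\dx^i\dy^j=j\,\dx^i\dy^{j-1}.$$
Hence the elements $e_s=(\dx\dy)^{s-1}/((s-1)!)^2$, for $s\geq1$, generate $A_2$
as a $T$-module, and they satisfy
\begin{equation}\label{relations}
u^s\cdot e_s=v^s\cdot e_s=0,\qquad uv\cdot e_{s+1}=e_s.
\end{equation}
Fix $s$. We must show that $1\otimes e_s=0$ in $C\otimes_TA_2$.

Write $u,v$ also for their images in $C$, and let $\fd\lhd C$ be the ideal of the
diagonal in $\NX\times\NX$. The common zeros of $u$ and $v$ are the pairs $(P,Q)$
with $\phi(P)=\phi(Q)$. As $\phi$ is injective, these are exactly the points of
the diagonal. So $u,v\in\fd$ and, by the Nullstellensatz,
$\fd^m\subseteq(u^s,v^s)$ for some $m\geq1$. It follows that, in $C$,
$$(uv)^m\,\fd^m\subseteq(u^{m+s}v^m,\;v^{m+s}u^m)
\subseteq(u^{m+s},v^{m+s})\,\fd^m.$$
The ideal $\fd$ is invertible by (b), so we may cancel $\fd^m$ and write
$(uv)^m=\alpha u^{m+s}+\beta v^{m+s}$ with $\alpha,\beta\in C$. Now
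\eqref{relations} gives
\[
1\otimes e_s=(uv)^m\otimes e_{m+s}
=\alpha\otimes u^{m+s}\cdot e_{m+s}+\beta\otimes v^{m+s}\cdot e_{m+s}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ore} and Proposition \ref{identity} verify hypotheses (1) and (2) of
Proposition \ref{criterion} for $A=A_2$. Thus $\If$ is right noetherian, and by
Lemma \ref{opposite} it is left noetherian too.
\end{proof}

We end with two by-products, neither of which is used above.

\begin{remark}
For irreducible $f$ one has $\DD(X)\cong\If/fA_2$ \cite[Proposition 1.6]{SS}. So,
for plane curves with injective normalisation, the theorem of Smith and Stafford
that $\DD(X)$ is noetherian is a consequence of this argument.
\end{remark}

\begin{remark}
Theorem \ref{main} also holds in $A_N$, for any irreducible hypersurface
$X=\mathbb{V}(f)\subseteq\mathbb{A}^N$ such that $\NX$ is nonsingular and $\phi$
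is injective. Only the last paragraph of the proof of Proposition \ref{identity}
needs a new argument. The $N$-variable form of \eqref{relations} shows that
$C\otimes_TA_N$ is a quotient of the local cohomology module
$$\varinjlim_s\, C/(u_1^s,\dots,u_N^s)=H^N_{\fd}(C).$$
This module vanishes, because $\fd$ is locally generated by $N-1$ elements.
\end{remark}

\end{document}
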